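\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}[3][p]{\mathcal{N}_{#1}(#2\,;\,#3)}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vp}{\varphi}

\title{Single Layer Potentials on Nearly Flat Lipschitz Surfaces
via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let~$S \subset \R^{N+1}$ be the graph of a function with small Lipschitz
constant. Kozlov, Thim, and Turesson solved the single layer potential
equation on~$S$ in local $L^p$-spaces, and bounded the solution on annuli in
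terms of the local Lipschitz constant. A short proof of their theorem is given.
The equation is first solved in ordinary Lebesgue spaces. The behaviour of the
solution near a point and near infinity is then obtained by comparing its
potential in~$\R^{N+1}$ with harmonic polynomials of degree two. The argument
improves one exponent in the estimate, and it gives uniqueness without
additional growth conditions.
\end{abstract}


\section{Introduction}

Suppose that~$N \geq 2$ and that~$\vp \colon \R^N \to \R$ satisfies
\begin{equation}
\label{eq:lip}
|\vp(x) - \vp(y)| \leq \Lambda(r)|x-y|, \quad |x|, |y| \leq 2r, \quad r > 0,
\end{equation}
where~$\Lambda$ is a non-decreasing function bounded by a small
constant~$\Lambda_0$. The graph~$S$ of~$\vp$ is parametrized
by~$\Phi(x) = (x,\vp(x))$, with area element~$\omega = (1+|\nabla\vp|^2)^{1/2}$.
We study the equation for the {\it single layer potential} on~$S$,
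\begin{equation}
\label{eq:main}
\Sl u(x) = \int_{\R^N} \frac{u(y)\,\omega(y)}{|\Phi(x)-\Phi(y)|^{N-1}} \, dy
= f(x) \quad \text{for almost every } x \in \R^N.
\end{equation}

The function spaces are those of Kozlov, Thim, and Turesson~\cite{KTT}. Put
\[
\Np{u}{r} = \biggl( r^{-N} \int_{r \leq |x| < 2r} |u|^p \, dx \biggr)^{1/p},
\qquad
Q_{M,1}(r) = \begin{cases} r^M, & 0 < r \leq 1,\\ r, & r > 1. \end{cases}
\]
For~$1 \leq p < \infty$, we write~$X^p$ for the Banach space of
functions~$u \in L^p_{\rm loc}(\R^N\setminus\{0\})$ with finite norm
\[
\|u\|_{X^p} = \int_0^\infty Q_{N,1}(\rho)\,\Np{u}{\rho}\,\frac{d\rho}{\rho}.
\]
For~$1 < p < \infty$ and~$0 \leq M \leq N$, a
function~$f \in W^{1,p}_{\rm loc}(\R^N\setminus\{0\})$ belongs to~$Y^{1,p}_M$ if
\[
\int_0^\infty Q_{M,1}(\rho)\,\Np{\nabla f}{\rho}\,\frac{d\rho}{\rho} < \infty
\qquad \text{and} \qquad
\lim_{r\to\infty} \int_{S^{N-1}} f(r\theta)\,d\theta = 0.
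\]

Our main result, proved in Section~\ref{s:exist}, is the following.

\begin{theorem}
\label{t:exist}
Let\/~$1 < p < \infty$ and\/~$c_1 = 8(N+1)/\log 2$. There are positive
constants\/~$\Lambda_* \leq 1/c_1$ and\/~$c_3$, determined by\/~$N$ and\/~$p$,
with the following property. If\/~$\Lambda_0 \leq \Lambda_*$
and\/~$f \in Y^{1,p}_N$, then~\eqref{eq:main} has a solution\/~$u \in X^p$ such
that, for all\/~$r > 0$,
\begin{equation}
\label{eq:est}
\begin{aligned}
\Np{u}{r} \leq {} & c_3 \int_0^r \Bigl(\frac{\rho}{r}\Bigr)^{N+1-c_1\Lambda_0}
  \Np{\nabla f}{\rho}\,\frac{d\rho}{\rho}\\
& + c_3 \int_r^\infty \exp\biggl( c_1 \int_r^\rho \Lambda(\nu)\,\frac{d\nu}{\nu}
  \biggr) \Np{\nabla f}{\rho}\,\frac{d\rho}{\rho}.
\end{aligned}
\end{equation}
\end{theorem}

\noindent
The main theorem of~\cite{KTT}, Theorem~1.1 there, is this statement
for~$f \in Y^{1,p}_M$, with the exponent~$M = N - c_2\Lambda_0$ in the first
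integral and with some positive constants~$c_1, c_2$ depending on~$N$ and~$p$.
Since~$Y^{1,p}_M \subset Y^{1,p}_N$ and~$M \leq N \leq N+1-c_1\Lambda_0$, it is
contained in Theorem~\ref{t:exist}; one may take~$c_2 = 1$. For applications to
weighted spaces, see Thim~\cite{Thim}.

Section~\ref{s:uniq} shows that uniqueness follows by duality.

\begin{theorem}
\label{t:uniq}
Suppose that\/~$\Lambda_0$ is smaller than a positive constant determined
by\/~$N$. If\/~$u \in X^1$ and\/~$\Sl u = 0$, then\/~$u = 0$.
\end{theorem}

\noindent
As~$X^p \subset X^1$, this contains Theorem~1.2 of~\cite{KTT}, where growth
conditions are imposed at the origin and at infinity. The local estimates that
are deduced in~\cite{KTT} from these two theorems are not treated here.

The proof in~\cite{KTT} stays on the surface. It approximates~$\Sl$ by a
specially weighted Riesz potential, estimates the error between every pair of
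annuli, and constructs a majorant for the resulting double integral operator.
It then applies a fixed point theorem in locally convex spaces~\cite{KTTfix}
and the theory of Riesz potentials in local spaces~\cite{KTTriesz}. None of
these steps is needed below. We cut~$f$ into pieces whose gradients live on a
single annulus, and solve for each piece in unweighted Lebesgue spaces. Away
from that annulus, the potential of the solution is constant on~$S$ and harmonic
off~$S$. The maximum principle bounds the potential there, and a cut-off
argument transfers the bound to the density. Both kernels in~\eqref{eq:est}
come from one lemma on subharmonic functions, Lemma~\ref{l:growth}.

The ingredients have a long history. The only deep result we quote is
Calder\'on's bound for commutators, which also underlies~\cite{KTT}. Its use for
inverting layer potentials goes back to Fabes, Jodeit, and Rivi\`ere~\cite{FJR};
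see also Verchota~\cite{Verchota}. Boundary estimates of the type in
Lemma~\ref{l:growth} are known; compare Verzhbinskii and Maz'ya~\cite{VM},
Kozlov and Maz'ya~\cite{KM}, and Torres-Latorre~\cite{TL}. Comparison with a
linear function on successive scales is also a standard device; see, e.g., Lian,
Xu, and Zhang~\cite{LXZ}. What is added here is the reduction of
Theorem~\ref{t:exist} to such an estimate.


\section{Solvability in Lebesgue Spaces}

Subtracting a constant from~$\vp$, we assume that~$\vp(0) = 0$. We also
take~$\Lambda_*$ so small that
\begin{equation}
\label{eq:delta}
\delta = c_1\Lambda_0 \leq \frac{1}{2N+4}.
\end{equation}
In particular,~$1 \leq \omega \leq \sqrt2$ and~$|x| \leq |\Phi(x)| \leq \sqrt2|x|$.
The letter~$C$ denotes constants that depend only on~$N$ and~$p$,
and~$\|\cdot\|_q$ is the norm in~$L^q$.

\subsection{Potentials in~\boldmath{$\R^{N+1}$}}

Write~$P = (x,t)$ for points of~$\R^{N+1}$, let~$\Gamma(P) = |P|^{1-N}$, and put
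\[
\U v(P) = \int_{\R^N} \Gamma(P-\Phi(y))\,v(y)\,dy, \qquad Tv = (\U v)\circ\Phi.
\]
Since~$\Sl u = T(\omega u)$, it is enough to consider the equation~$Tv = f$.
When~$\vp = 0$, the operator~$T$ is the Riesz
potential~$\I v = |x|^{1-N} * v$. In general,~$|\U v(x,t)| \leq \I|v|(x)$.
Replacing~$\vp(x)$ and~$v(x)$ by~$\vp(\rho x)/\rho$ and~$v(\rho x)$
changes~$\U v(P)$ into~$\U v(\rho P)/\rho$ and~$\Lambda(r)$
into~$\Lambda(\rho r)$, so we may rescale freely.

Fubini's theorem and H\"older's inequality show that, for~$R > 0$,
\begin{equation}
\label{eq:L1}
\int_{|P|<R} |\U v|\,dP + \int_{|x|<R} |Tv|\,dx
\leq C_R \int_{\R^N} \frac{|v(y)|\,dy}{(1+|y|)^{N-1}}
\leq C_R' \|v\|_{X^p}.
\end{equation}
Thus~$T \colon X^p \to L^1_{\rm loc}(\R^N)$ is continuous, also for~$p = 1$.

For~$1 < p < \infty$, let~$q_0 = \min\{p,3/2\}$, $q_1 = \max\{p,2N\}$, and
\[
V = L^{q_0}(\R^N) \cap L^{q_1}(\R^N), \qquad
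H = \{\, h \in C_0(\R^N) : \nabla h \in V \,\},
\]
where~$C_0$ denotes the continuous functions that vanish at infinity.
Since~$q_0 < N < q_1$, H\"older's inequality
gives~$\sup|\U v| \leq \sup \I|v| \leq C\|v\|_V$. If~$v$ is continuous with
compact support, then~$\U v \in C_0(\R^{N+1})$, by dominated convergence after
the substitution~$y = x+z$. By density, the same holds for all~$v \in V$. Being
a Newtonian potential,~$\U v$ belongs to~$W^{1,1}_{\rm loc}(\R^{N+1})$ and
satisfies
\begin{equation}
\label{eq:poisson}
-\Delta\, \U v = \kappa\,\mu_v,
\end{equation}
where~$\mu_v$ is the image of~$v\,dy$ under~$\Phi$ and~$\kappa = (N-1)|S^N|$.
In particular,~$\U v$ is harmonic off~$S$.

\subsection{Comparison with the Hyperplane}

We use the following theorem of Calder\'on~\cite{Calderon}; see also Coifman,
McIntosh, and Meyer~\cite{CMM}, and Stein~\cite[Ch.~I, \S7]{SteinH} for the
passage to truncated integrals.

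\begin{theorem}
\label{t:calderon}
For\/~$1 < q < \infty$, there is a constant\/~$C_q$ such that, for every
Lipschitz function\/~$a \colon \R \to \R$, every integer\/~$n \geq 1$, and
every\/~$\epsilon > 0$, the operator
\[
w \mapsto \int_{|\tau|>\epsilon}
\frac{(a(s)-a(s-\tau))^n}{\tau^{n+1}}\, w(s-\tau)\,d\tau
\]
has norm at most\/~$(C_q\|a'\|_\infty)^n$ on\/~$L^q(\R)$.
\end{theorem}

\begin{lemma}
\label{l:iso}
If\/~$\Lambda_*$ is small enough, then\/~$T \colon V \to H$ is bijective and
\begin{equation}
\label{eq:apriori}
\|v\|_q \leq C\|\nabla Tv\|_q, \quad v \in V, \quad q \in \{q_0,p,q_1\}.
\end{equation}
\end{lemma}

\begin{proof}
The Riesz transforms~$R_k$ are bounded on~$L^q$ and
satisfy~$\sum R_k^2 = -\mathrm{Id}$
and~$\partial_k \I v = -\gamma R_k v$, where~$\gamma = \gamma(N) > 0$; see
Stein~\cite[Chs.~III and~V]{Stein}. For~$h \in H$,
put~$Dh = \gamma^{-1}\sum R_k\partial_k h$. Then~$D\I v = v$.
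Since~$V \subset L^2$, the Fourier transform
gives~$R_j\partial_k h = R_k\partial_j h$. Hence~$\nabla \I Dh = \nabla h$, and
so~$\I Dh = h$. Thus~$D \colon H \to V$ is the inverse of~$\I$. It suffices to
prove that
\begin{equation}
\label{eq:small}
\|\nabla(T-\I)v\|_q \leq C\Lambda_0\|v\|_q, \quad v \in V,
\quad q \in \{q_0,p,q_1\}.
\end{equation}
Indeed,~$T$ then maps~$V$ into~$H$, and~$DT - \mathrm{Id} = D(T-\I)$ has norm at
most~$1/2$ in each of the three norms when~$\Lambda_*$ is small. Hence~$DT$ is
invertible on~$V$, and~$\|v\|_q \leq 2\|DTv\|_q \leq C\|\nabla Tv\|_q$.

Let~$L = (\vp(x)-\vp(y))/|x-y|$ and~$F(z) = (1+z^2)^{-(N+1)/2}$. The kernel~$K$
of~$T-\I$ satisfies~$|K| \leq C\Lambda_0|x-y|^{1-N}$ and
\[
\frac{\nabla_x K(x,y)}{1-N} = \frac{x-y}{|x-y|^{N+1}}\bigl(F(L)-1\bigr)
+ \nabla\vp(x)\,\frac{L\,F(L)}{|x-y|^N}.
\]
Expand in powers of~$L$. Apart from the factor~$\nabla\vp(x)$, we obtain the
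kernels~$(x_k-y_k)|x-y|^{-N-1}L^n$ with even~$n \geq 2$ and~$|x-y|^{-N}L^n$
with odd~$n$, and the coefficients grow polynomially in~$n$. In polar
coordinates, the integral of~$v$ against a kernel of the first kind
over~$|x-y| > \epsilon$ equals
\[
\frac12 \int_{S^{N-1}} \theta_k \int_{|\tau|>\epsilon}
\frac{(\vp(x)-\vp(x-\tau\theta))^n}{\tau^{n+1}}\,v(x-\tau\theta)\,d\tau\,d\theta.
\]
For the second kind, the formula holds without~$\theta_k$. Apply
Theorem~\ref{t:calderon} on the lines parallel to~$\theta$, integrate
in~$\theta$, and sum over~$n$. If~$C_q\Lambda_0 \leq 1/2$, this shows
that~$\nabla_x K$, restricted to~$|x-y| > \epsilon$, defines an operator of norm
at most~$C\Lambda_0$ on~$L^q$.

The kernel~$K_\epsilon = \min\{1,|x-y|/\epsilon\}^N K$ is Lipschitz in~$x$. It
equals~$K$ for~$|x-y| > \epsilon$,
and~$|\nabla_x K_\epsilon| \leq C\Lambda_0\epsilon^{-N}$
for~$|x-y| < \epsilon$. With Young's inequality for the latter part, it follows
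that~\eqref{eq:small} holds for the operator with kernel~$K_\epsilon$, uniformly
in~$\epsilon$. As~$\epsilon \to 0$, the
functions~$\int K_\epsilon(\,\cdot\,,y)v(y)\,dy$ converge pointwise and
boundedly to~$(T-\I)v$. Weak compactness in~$L^q$ now gives~\eqref{eq:small}.
\end{proof}


\section{Harmonic Functions Vanishing on the Surface}

\subsection{A Growth Lemma}

\begin{lemma}
\label{l:growth}
Let\/~$\lambda \colon (0,R] \to [0,1]$ be non-decreasing. Let\/~$W \geq 0$ be
continuous for\/~$0 < |P| \leq R$ and subharmonic for\/~$0 < |P| < R$,
with\/~$W(P) = o(|P|^{1-N})$ as\/~$P \to 0$. Suppose that\/~$W(P) = 0$
whenever\/~$t \leq -\lambda(|P|)|P|$. Then
\[
W(P) \leq C\,\frac{|P|}{R}
\exp\biggl( c_1\int_{|P|}^R \lambda(\nu)\,\frac{d\nu}{\nu} \biggr)
\max_{|P'|=R} W(P'), \quad 0 < |P| \leq R.
\]
\end{lemma}

\begin{proof}
We may assume that~$R = 1$ and that~$W \leq 1$ on the unit sphere. The origin
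can be disregarded in the maximum principle, as one sees by
subtracting~$\epsilon\Gamma$ from~$W$ and letting~$\epsilon \to 0$. In
particular,~$W \leq 1$ in the whole punctured ball.

Let~$t_+ = \max\{t,0\}$ and suppose that, for some~$r \leq 1$
and~$a,b \geq 0$,
\begin{equation}
\label{eq:ind}
W(P) \leq a\,t_+ + b\,r, \quad 0 < |P| \leq r.
\end{equation}
Put~$s = t + \lambda(r)r$ and~$B = 2(N+1)$. In the ball~$|P| \leq r$, the
function~$W$ vanishes where~$s \leq 0$, and~$t_+ \leq s \leq 2r$
where~$s \geq 0$. The polynomial
\[
h(P) = (a+Bb)\,s + \frac{b}{r}\bigl( |P|^2 - (N+1)s^2 \bigr)
\]
is harmonic, and~$h \geq as + b|P|^2/r$ when~$0 \leq s \leq 2r$.
Hence~$W \leq h$ on both the flat and the spherical part of the boundary
of~$\{|P| < r,\ s > 0\}$, and therefore inside this set.
For~$|P| \leq r/2$, we obtain
\[
W(P) \leq (a+Bb)\bigl(t_+ + \lambda(r)r\bigr) + \frac{br}{4}.
\]
This is~\eqref{eq:ind} with~$r/2$ in place of~$r$ and with the
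coefficients~$a' = a+Bb$ and~$b' = 2\lambda(r)a' + b/2$. They satisfy
\[
a' + 2Bb' = \bigl(1+4B\lambda(r)\bigr)a' + Bb
\leq \bigl(1+4B\lambda(r)\bigr)(a+2Bb).
\]
Start with~$r = 1$, $a = 0$, $b = 1$, and iterate. The result is
\[
W(P) \leq 2B\,2^{-j}\prod_{i=0}^{j-1}\bigl(1+4B\lambda(2^{-i})\bigr),
\quad 2^{-j-1} < |P| \leq 2^{-j}.
\]
The factor with~$i = 0$ is at most~$1+4B$. Since~$c_1 = 4B/\log 2$ and~$\lambda$
is non-decreasing, each remaining factor is at
most~$\exp\bigl(c_1\int_{2^{-i}}^{2^{1-i}}\lambda(\nu)\,d\nu/\nu\bigr)$.
\end{proof}

Call~$h$ {\it admissible} in a closed set if it is continuous there, vanishes
at the points of~$S$ in the set, and is harmonic at the interior points not
on~$S$. Then~$|h|$ is subharmonic in the whole interior, since the sub-mean
value inequality is trivial at the points of~$S$. Put
\[
E(r,\rho) = \exp\biggl( c_1\int_r^\rho \Lambda(\nu)\,\frac{d\nu}{\nu} \biggr),
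\quad r \leq \rho,
\]
and note that~$1 \leq E(r,\rho) \leq (\rho/r)^\delta$.

\begin{corollary}
\label{c:growth}
Let\/~$h$ be admissible in one of the sets below, and let\/~$|h| \leq A$ on its
boundary. The following estimates hold in the respective sets.
\begin{enumerate}
\item[{\rm(i)}] In\/~$|P| \leq R$, we have\/~$|h(P)| \leq CA\,E(|P|,R)\,|P|/R$.
\item[{\rm(ii)}] In\/~$|P-P_0| \leq R$, where\/~$P_0 \in S$, we
have\/~$|h(P)| \leq CA\,(|P-P_0|/R)^{1-\delta}$.
\item[{\rm(iii)}] In\/~$|P| \geq R$, if\/~$h$ tends to zero at infinity, we
have\/~$|h(P)| \leq CA\,(R/|P|)^{N-\delta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the symmetry~$t \mapsto -t$, it is enough to estimate the function~$W$ that
equals~$|h|$ above~$S$ and zero elsewhere. It is continuous and subharmonic, for
the same reason as~$|h|$. Since~$|\vp(x)| \leq \Lambda(|P|)|P|$, part~(i) is
Lemma~\ref{l:growth} with~$\lambda = \Lambda$. For~(ii), move the origin
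to~$P_0$ and take~$\lambda = \Lambda_0$.

For~(iii), consider the Kelvin transform~$W^*(P) = |P|^{1-N}W(P/|P|^2)$
in~$0 < |P| \leq 1/R$. It is subharmonic, it is~$o(|P|^{1-N})$ at the origin,
and it vanishes in the cone~$t \leq -\Lambda_0|P|$, which the inversion
preserves. Lemma~\ref{l:growth}
gives~$W^*(P) \leq CAR^{N-1}(R|P|)^{1-\delta}$, and this is~(iii).
\end{proof}

\subsection{From the Potential to the Density}

\begin{lemma}
\label{l:density}
Let\/~$v \in V$ and let\/~$m$ be a constant. Suppose that\/~$h = \U v - m$ is
admissible in the shell\/~$r/4 \leq |P| \leq 5r$ and that\/~$|h| \leq A$ there.
Then\/~$\Np{v}{r} \leq CA/r$.
\end{lemma}

\begin{proof}
By scaling, we may take~$r = 1$ and~$A = 1$. Let~$d$ be the distance from~$P$
to~$S$. We claim that
\begin{equation}
\label{eq:grad}
|\nabla h(P)| \leq Cd^{-\delta}, \quad 1/2 \leq |P| \leq 4, \quad P \notin S.
\end{equation}
Note that~$d \leq 4$, since~$0 \in S$. For~$d \geq 1/16$, the claim is the
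interior gradient estimate for harmonic functions. If~$d < 1/16$, apply
Corollary~\ref{c:growth}(ii) with~$R = 1/8$ and with~$P_0$ a point of~$S$
nearest to~$P$. It shows that~$|h| \leq Cd^{1-\delta}$ in the ball of radius~$d$
about~$P$, and the gradient estimate in that ball gives~\eqref{eq:grad}.

Fix a smooth function~$\eta$, supported in~$1/2 \leq |P| \leq 4$ and equal to
one for~$1 \leq |P| \leq 3$, and put
\[
g = 2\nabla\eta\cdot\nabla h + h\Delta\eta, \qquad w = (\eta\circ\Phi)\,v.
\]
Since~$d \geq |t-\vp(x)|/2$ and~$(N+2)\delta \leq 1/2$,
inequality~\eqref{eq:grad} implies that~$\|g\|_{N+2} \leq C$. The
exponent~$N+2$ exceeds the dimension and~$g$ is supported in~$|P| \leq 4$. Hence,
by H\"older's inequality,~$\Gamma * g \in C^1(\R^{N+1})$ and
\begin{equation}
\label{eq:newton}
|\nabla(\Gamma * g)(P)| \leq C(1+|P|)^{-N}.
\end{equation}
By~\eqref{eq:poisson},~$-\Delta(\eta h) = \kappa\mu_w - g$. As~$\eta h$ has
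compact support, it follows that
\[
\eta h = \U w - \kappa^{-1}\,\Gamma * g.
\]
All three terms are continuous, so the identity holds on~$S$, where the
left-hand side is zero. Thus~$Tw = \kappa^{-1}(\Gamma * g)\circ\Phi$,
and~\eqref{eq:apriori} and~\eqref{eq:newton}
give~$\|w\|_p \leq C\|\nabla Tw\|_p \leq C$. This proves the lemma,
because~$w = v$ for~$1 \leq |x| < 2$.
\end{proof}


\section{Proof of the Main Results}

Denote the kernel in~\eqref{eq:est} by
\[
G(r,\rho) = \begin{cases}
E(r,\rho), & r \leq \rho,\\
(\rho/r)^{N+1-\delta}, & r \geq \rho.
\end{cases}
\]
We have~$Q_{N,1}(r) \leq Q_{N,1}(\rho)\max\{r/\rho,(r/\rho)^N\}$
and~$\delta \leq 1/2$, so
\begin{equation}
\label{eq:G}
\int_0^\infty Q_{N,1}(r)\,G(r,\rho)\,\frac{dr}{r}
\leq Q_{N,1}(\rho)\int_0^\infty
\min\Bigl\{\frac{r}{\rho},\frac{\rho}{r}\Bigr\}^{1/2}\,\frac{dr}{r}
= 4\,Q_{N,1}(\rho).
\end{equation}

\subsection{Right-Hand Sides on a Single Scale}

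\begin{lemma}
\label{l:one}
Suppose that\/~$f \in W^{1,p}(\R^N)$ is constant for\/~$|x| \leq \rho$ and zero
for\/~$|x| \geq 4\rho$. Then\/~$Tv = f$ has a solution\/~$v \in X^p$ with
\begin{equation}
\label{eq:one}
\Np{v}{r} \leq C\,G(r,\rho)\,\rho^{-N/p}\|\nabla f\|_p, \quad r > 0.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let~$\rho = 1$. First consider a smooth~$f$ that equals a
constant~$m$ for~$|x| \leq 1/2$ and vanishes for~$|x| \geq 5$, normalized
by~$\|\nabla f\|_p = 1$. Let~$v = T^{-1}f \in V$ and~$U = \U v$. Since~$f$ is
supported in a fixed ball, Poincar\'e's inequality and~\eqref{eq:apriori} give
\[
|m| + \|v\|_p + \|v\|_{q_0} \leq C.
\]
This proves~\eqref{eq:one} for~$1/20 \leq r \leq 36$. Since~$q_0 < N$, it also
shows, by the first inequality in~\eqref{eq:L1} and H\"older's inequality,
that~$\int_{|P|<10}|U|\,dP \leq C$.

The function~$U-m$ is admissible in~$|P| \leq 1/2$, and~$U$ is admissible
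in~$|P| \geq 8$. The sub-mean value inequality therefore
yields~$|U-m| \leq C$ for~$|P| = 1/4$ and~$|U| \leq C$ for~$|P| = 9$. By
parts~(i) and~(iii) of Corollary~\ref{c:growth},
\[
\begin{aligned}
|U(P)-m| &\leq C|P|\,E(|P|,1), && |P| \leq 1/4,\\
|U(P)| &\leq C|P|^{\delta-N}, && |P| \geq 9.
\end{aligned}
\]
Lemma~\ref{l:density} turns these bounds into~\eqref{eq:one} for~$r \leq 1/20$
and for~$r \geq 36$, respectively.

For general~$f$, mollification gives functions~$f_n$ of the kind just considered
that converge to~$f$ in~$W^{1,p}$. Apply~\eqref{eq:one} to the
differences~$f_n - f_l$. In view of~\eqref{eq:G}, the solutions~$T^{-1}f_n$
converge in~$X^p$ and in every seminorm. The limit satisfies~\eqref{eq:one}, and
it solves~$Tv = f$ by~\eqref{eq:L1}.
\end{proof}

\subsection{Existence: Proof of Theorem~\ref{t:exist}}
\label{s:exist}

Fix a smooth~$\chi$ that equals one for~$|x| \leq 1$ and zero for~$|x| \geq 2$.
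For every integer~$j$, let~$\chi_j(x) = \chi(2^{-j}x)$, let~$m_j$ be the mean
value of~$f$ over~$2^j \leq |x| < 2^{j+1}$, and define
\[
f_j = \chi_{j+1}\,(f-m_{j+1}) - \chi_j\,(f-m_j).
\]
The sum of the~$f_j$ over~$-J \leq j < J$ equals~$f-m_J$
for~$2^{1-J} \leq |x| \leq 2^J$. Since the spherical means of~$f$ tend to zero,
so does~$m_J$. Thus~$f = \sum f_j$ pointwise away from the origin.

The function~$f_j$ is constant for~$|x| \leq 2^j$ and zero
for~$|x| \geq 2^{j+2}$, and
\[
\nabla f_j = (\chi_{j+1}-\chi_j)\nabla f + (f-m_{j+1})\nabla\chi_{j+1}
- (f-m_j)\nabla\chi_j.
\]
Poincar\'e's inequality on annuli, which are connected because~$N \geq 2$, gives
\[
2^{-jN/p}\|\nabla f_j\|_p
\leq C\bigl( \Np{\nabla f}{2^j} + \Np{\nabla f}{2^{j+1}} \bigr)
\leq C\int_{2^{j-1}}^{2^{j+2}} \Np{\nabla f}{\rho}\,\frac{d\rho}{\rho}.
\]
For the last step, integrate the
inequality~$\Np{\,\cdot\,}{r} \leq C(\Np{\,\cdot\,}{\rho/2} + \Np{\,\cdot\,}{\rho})$
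over~$r \leq \rho \leq 2r$.

Let~$v_j$ be the solution of~$Tv_j = f_j$ from Lemma~\ref{l:one}
with~$\rho = 2^j$. The values~$G(r,\rho)$ and~$G(r,2^j)$ are comparable
for~$2^{j-1} \leq \rho \leq 2^{j+2}$, and these intervals have bounded overlap.
Hence
\begin{equation}
\label{eq:sum}
\sum_j \Np{v_j}{r}
\leq C\int_0^\infty G(r,\rho)\,\Np{\nabla f}{\rho}\,\frac{d\rho}{\rho},
\quad r > 0.
\end{equation}
By~\eqref{eq:G} and the assumption~$f \in Y^{1,p}_N$, it follows
that~$\sum\|v_j\|_{X^p} < \infty$. Therefore~$v = \sum v_j$ belongs to~$X^p$,
and~$Tv = \sum f_j = f$ by~\eqref{eq:L1}. The function~$u = v/\omega$
solves~\eqref{eq:main}, and~\eqref{eq:sum} implies~\eqref{eq:est}. \qed

\begin{remark}
The function\/~$\Lambda$, as opposed to the constant\/~$\Lambda_0$, was used only
in Corollary~\ref{c:growth}{\rm(i)}. In~\eqref{eq:est}, it may therefore be
replaced by any non-decreasing\/~$\lambda \leq \Lambda_0$ such
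that\/~$|\vp(x)-\vp(0)| \leq \lambda(|x|)|x|$.
\end{remark}

\subsection{Uniqueness: Proof of Theorem~\ref{t:uniq}}
\label{s:uniq}

Let~$\Lambda_0$ be small enough for Lemma~\ref{l:one} to hold with~$p = 2N$.
Given a smooth~$f$ supported in an annulus~$\rho < |x| < 4\rho$, let~$v$ be the
solution of~$Tv = f$ from that lemma. Then~$\Np[2N]{v}{r}$ is~$O(r^{-\delta})$
as~$r \to 0$ and~$O(r^{-N-1/2})$ as~$r \to \infty$.
Thus~$v \in L^1 \cap L^{2N}$, and~$\I|v|$ is bounded. For large~$|x|$, split the
integral at~$|x-y| = |x|/2$ and use H\"older's inequality on the inner part:
\[
\I|v|(x) \leq C|x|^{1-N}\|v\|_1
+ C|x|\bigl( \Np[2N]{v}{|x|/2} + \Np[2N]{v}{|x|} \bigr) = O(|x|^{1-N}).
\]
Since~$u \in X^1$, the second inequality in~\eqref{eq:L1} shows
that~$\int |u|\,\I|v|\,dx < \infty$. The kernel of~$T$ is symmetric, so Fubini's
theorem gives
\[
\int_{\R^N} \omega u\,f\,dx = \int_{\R^N} \omega u\;Tv\,dx
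= \int_{\R^N} v\;\Sl u\,dx = 0.
\]
As~$f$ and~$\rho$ are arbitrary,~$u = 0$ almost everywhere. \qed


\end{document}
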